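\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{times}

\newtheorem{satz}{Theorem}[section]
\newtheorem{lemma}[satz]{Lemma}
\newtheorem{bemerkung}[satz]{Remark}
\newtheorem{notation}[satz]{Notation}
\newenvironment{proof}{\par\noindent {\it Proof:} \hspace{7pt}}{\hfill\hbox{\vrule width 7pt depth 0pt height 7pt}\par\vspace{10pt}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Lat}{\mathfrak{L}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\Xp}{\mathbf{\Xi}_{\mathrm{p}}}
\newcommand{\Xd}{\mathbf{\Xi}_{\mathrm{d}}}
\newcommand{\Xl}{\Xi_{\mathrm{p},l}^{(\omega)}}

\begin{document}

\title{From a Sum Rule to AC--Conductivity Measures of Interacting Fermions
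in Disordered Media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bru and de Siqueira Pedra proved that the in--phase conductivity of
interacting lattice fermions in a random medium has a L\'{e}vy--Khintchine
representation, which defines the AC--conductivity measure. We give a short
proof of this theorem. The 2nd law yields a positive measure for each finite
box, a sum rule bounds its mass, and Helly's theorem gives the macroscopic
limit. Joule's law, ergodic theorems and Lieb--Robinson bounds for
multi--commutators are not used, and the polynomial decay hypothesis on the
interaction can be dropped. We then recover Ohm and Joule's laws and the
convergence of microscopic conductivity measures, again from the ordinary
Lieb--Robinson bound.
\end{abstract}

\tableofcontents

\section{Introduction}

This note continues a line of work on conductivity measures. They were
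introduced by Klein, Lenoble and M\"{u}ller \cite{KLM} for the Anderson
model, derived from heat production for free fermions in \cite{BPH1,BPH2},
and extended to interacting fermions by Bru and de Siqueira Pedra
\cite{BP1,BP2}.

The central result of \cite{BP2} is its Theorem 5.2. It states that the
symmetric part of the macroscopic paramagnetic conductivity $\Xp$ has the form
\begin{equation}
[\Xp(t)]_{+}=-\frac{t^{2}}{2}\mu(\{0\})
+\int_{\R\setminus\{0\}}(\cos(t\nu)-1)\,\nu^{-2}\mu(\dd\nu)\ ,\qquad t\in\R\ ,
\label{LK}
\end{equation}
with a unique finite, symmetric measure $\mu$ whose values are positive
matrices. The restriction $\mu_{\mathrm{AC}}$ of $\nu^{-2}\mu(\dd\nu)$ to
$\R\setminus\{0\}$ is the AC--conductivity measure.

The proof in \cite{BP2}, the only one we know of, applies Bochner's theorem to
$-\partial_{t}^{2}[\Xp]_{+}$. This requires two long preparations. First, the
second derivative must exist. This is shown with Lieb--Robinson bounds for
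multi--commutators and their tree--decay estimates, developed in the monograph
\cite{BP3}; see also \cite[Section 6]{BP3}. Secondly, the function must be
positive definite. This is deduced from the macroscopic Joule law, which rests
on the non--linear response estimates of \cite{BP1} and on the ergodic
analysis of \cite[Section 7.2]{BP2}.

Both preparations become unnecessary if Bochner's theorem is applied
\emph{before} the macroscopic limit:

\begin{itemize}
\item For a finite box, minus the second derivative of the conductivity is a
Gram kernel, by the 2nd law. So it is the Fourier transform of a positive
measure.

\item The mass of this measure is the value of the kernel at time zero. This
sum rule involves no time evolution, and the mass is bounded uniformly in the
box.

\item The \emph{first} derivative of the conductivity converges by the
ordinary Lieb--Robinson bound. Up to a constant, it is the integral against
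the measure of a function that vanishes at infinity. A vague limit point
therefore gives (\ref{LK}). The existence of $\partial_{t}^{2}\Xp$ is now a
conclusion.
\end{itemize}

\noindent The argument needs fewer hypotheses than the original one. For
instance, pair potentials of order $r^{-p}$ in dimension $d$ are allowed for
every $p>d$, whereas the decay condition of \cite{BP2} asks for $p>3d$. It
also covers passive states, an extension announced in \cite[Remark 5.4]{BP2}.

The ingredients, taken one by one, are known. The positivity of the double
commutator is familiar from Bogoliubov's inequality, and for passive states it
comes from Pusz and Woronowicz \cite{PW}. Conductivity measures of finite
boxes appear in \cite{BPH1,BP1}. Sum rules for response functions go back at
least to Kubo \cite{Ku}. The convergence of the first derivative is the
elementary part of \cite[Theorem 7.1]{BP2}, and we reprove it in the same way.
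The compactness step is the one used for Kolmogorov's formula for infinitely
divisible laws of finite variance \cite[Section 28]{Bi}. Our contribution is
to combine them so that positivity replaces the multi--commutator estimates.

The main result is Theorem \ref{main}. The text is arranged in this way:

\begin{itemize}
\item Section \ref{sec:passive} extracts a positive bilinear form from the
2nd law.

\item Section \ref{sec:model} describes the model and its response function.

\item Section \ref{sec:main} states and proves the main theorem. The proof
uses nothing from later sections.

\item Section \ref{sec:laws} treats the companion results of \cite{BP2}:
self--averaging, convergence of the microscopic measures, and Ohm and Joule's
laws.

\item Section \ref{sec:tech} contains the lemmata needed for Section
\ref{sec:laws}.
\end{itemize}

\begin{notation}
\mbox{}\newline
The letter $D$ stands for a finite constant whose value may change. It may
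depend on the model, on the vector potential and on a bounded time interval.
Unless stated otherwise, it is independent of the disorder $\omega$, the box
size $l$, the field strength $\eta$ and lattice positions. A prime on a
function of time is a derivative. For a matrix $\Upsilon$ with transpose
$\Upsilon^{\mathrm{t}}$ we put
$[\Upsilon]_{+}:=(\Upsilon+\Upsilon^{\mathrm{t}})/2$. Positive means positive
semidefinite, and $\mathcal{B}_{+}(\R^{d})$ is the set of real, symmetric,
positive $d\times d$ matrices.
\end{notation}

\section{2nd Law of Thermodynamics and Double Commutators\label{sec:passive}}

Let $\tau$ be a strongly continuous group of $\ast$--automorphisms of a unital
$C^{\ast}$--algebra, with generator $\delta$. A state $\varrho$ is
\emph{passive} if no cyclic process extracts work from it. By
\cite[Theorem 2.1]{PW}, this is equivalent to
\begin{equation}
-i\varrho(U^{\ast}\delta(U))\geq0  \label{passive}
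\end{equation}
for every unitary $U\in\Dom(\delta)$ in the connected component of the
identity. Passive states are $\tau$--invariant, and $(\tau,\beta)$--KMS states
with $\beta\in(0,\infty]$ are passive \cite[Theorems 1.1--1.2]{PW}. Only the
following standard consequence is needed.

\begin{lemma}[Positivity of the double commutator]
\label{form}\mbox{}\newline
Let $\varrho$ be passive. On the self--adjoint elements of $\Dom(\delta)$, the
bilinear form
\begin{equation*}
\q(B_{1},B_{2}):=-\varrho\left(i[B_{1},\delta(B_{2})]\right)
\end{equation*}
is real, $\tau$--invariant, symmetric and positive.
\end{lemma}

\begin{proof}
The element $i[B_{1},\delta(B_{2})]$ is self--adjoint and $\varrho$ is
invariant, which gives the first two properties. Apply $\varrho\circ\delta=0$
to $[B_{1},B_{2}]$ to get the symmetry, and to $B^{2}$ to get
$\q(B,B)=-2i\varrho(B\delta(B))$. With its graph norm, $\Dom(\delta)$ is a
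Banach algebra. So we may take $U=\ee^{i\varepsilon B}$ in (\ref{passive}) and
expand in $\varepsilon$:
\begin{equation*}
0\leq-i\varrho\big((U^{\ast}-\mathbf{1})\delta(U)\big)
=\tfrac{1}{2}\varepsilon^{2}\q(B,B)+\mathcal{O}(\varepsilon^{3})\ .
\end{equation*}
\end{proof}

For a KMS state at finite $\beta$ the positivity can also be seen without
\cite{PW}. Write $\varrho(B\tau_{t}(B))=\int\ee^{it\nu}m(\dd\nu)$ with
$m\geq0$. The KMS condition reads $m(-\dd\nu)=\ee^{-\beta\nu}m(\dd\nu)$, so
$\q(B,B)=2\int_{0}^{\infty}\nu(1-\ee^{-\beta\nu})m(\dd\nu)$.

\section{$C^{\ast}$--Dynamical Systems for Disordered Fermions\label{sec:model}}

We work in the setting of \cite[Section 3]{BP2}, without its polynomial decay
condition. The assumptions of this section are in force from now on.

\subsection{Disorder and Interactions}

Let $\Lat:=\mathbb{Z}^{d}$, with unit vectors $e_{1},\ldots,e_{d}$, and
$\Lambda_{l}:=\Lat\cap[-l,l]^{d}$ for $l\geq1$. The bond $\{x,x+e_{k}\}$ is
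labeled by $b=(x,k)$. A realization $\omega=(\omega_{1},\omega_{2})\in\Omega$
of the disorder assigns a number $\omega_{1}(x)\in[-1,1]$ to each site and a
complex number $\omega_{2}(b)$ of modulus at most one to each bond. The shifts
are given by $(\chi_{y}\omega)_{1}(x):=\omega_{1}(x+y)$ and
$(\chi_{y}\omega)_{2}(x,k):=\omega_{2}(x+y,k)$. The product $\sigma$--algebra
of $\Omega$ carries a shift--invariant ergodic probability measure, with
expectation $\E$.

Let $\mathcal{U}$ be the CAR $C^{\ast}$--algebra generated by
$\{a_{x}\}_{x\in\Lat}$, and $\mathcal{U}_{X}$ the subalgebra of a finite set
$X\subset\Lat$. We also write $\chi_{y}$ for the automorphism
$a_{x}\mapsto a_{x+y}$. Fix a non--increasing function
$\F:[0,\infty)\rightarrow(0,\infty)$, abbreviate $\F(x):=\F(|x|)$, and assume
\begin{equation}
\sum_{x\in\Lat}\F(x)<\infty\ ,\qquad
\mathbf{D}:=\sup_{x\in\Lat}\sum_{z\in\Lat}\frac{\F(x-z)\F(z)}{\F(x)}<\infty\ .
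\label{F}
\end{equation}
Keeping a single term of the second sum gives
\begin{equation}
\F(x+y)\leq\mathbf{D}\,\F(x)/\F(y)\ .  \label{shift}
\end{equation}
An interaction $\Phi$ is a family of even self--adjoint elements
$\Phi_{X}\in\mathcal{U}_{X}$, indexed by the non--empty finite sets. Its norm
is
\begin{equation*}
\Vert\Phi\Vert_{\mathcal{W}}:=\sup_{x,y\in\Lat}\ \frac{1}{\F(x-y)}
\sum_{X\supset\{x,y\}}\Vert\Phi_{X}\Vert\ .
\end{equation*}

Fix $\vartheta,\lambda\geq0$ and a translation invariant interparticle
interaction $\Psi^{\mathrm{IP}}$ of finite norm. The hopping term of $b=(x,k)$
is
\begin{equation*}
K_{b}:=-\big(1+\vartheta\overline{\omega_{2}(b)}\big)a_{x+e_{k}}^{\ast}a_{x}\ .
\end{equation*}
The full interaction $\Phi\equiv\Phi^{(\omega)}$ is obtained by adding to
$\Psi^{\mathrm{IP}}$ the terms $K_{b}+K_{b}^{\ast}$ on bonds and
$(2d+\lambda\omega_{1}(x))a_{x}^{\ast}a_{x}$ on sites. Thus
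$\Vert\Phi\Vert_{\mathcal{W}}\leq D$. We often omit $\omega$ from the notation.

\subsection{Dynamics and Equilibrium States}

Put $H_{L}:=\sum_{X\subset\Lambda_{L}}\Phi_{X}$ and
$\tau_{t}^{(L)}(B):=\ee^{itH_{L}}B\ee^{-itH_{L}}$. The ordinary Lieb--Robinson
bound \cite{LR}, in the fermionic form of \cite[Theorem 3.1]{NSY}, states that
\begin{equation}
\Vert[\tau_{t}^{(L)}(B_{1}),B_{2}]\Vert\leq
\frac{2\Vert B_{1}\Vert\Vert B_{2}\Vert}{\mathbf{D}}
\left(\ee^{2\mathbf{D}\Vert\Phi\Vert_{\mathcal{W}}|t|}-1\right)
\sum_{x\in X,\,y\in Y}\F(x-y)  \label{LRb}
\end{equation}
for disjoint $X,Y\subset\Lambda_{L}$ and even $B_{1}\in\mathcal{U}_{X}$,
$B_{2}\in\mathcal{U}_{Y}$. The dynamics of the model is the strongly
continuous group $\tau_{t}\equiv\tau_{t}^{(\omega)}$ obtained as the strong
limit of $\tau_{t}^{(L)}$. This standard construction needs only (\ref{F}),
see \cite[Section 4]{BP3}. The bound (\ref{LRb}) passes to $\tau_{t}$. Local
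elements $B$ lie in the domain of the generator, and
$\delta(B)=\sum_{X}i[\Phi_{X},B]$.

For each $\omega$, let $\varrho\equiv\varrho^{(\omega)}$ be a passive state of
$\tau^{(\omega)}$, for instance a KMS state at inverse temperature $\beta>0$.
As in \cite{BP2}, we assume that $\omega\mapsto\varrho^{(\omega)}$ is a
\emph{random invariant state}: it is weak$^{\ast}$ measurable and
$\varrho^{(\chi_{y}\omega)}=\varrho^{(\omega)}\circ\chi_{y}$ for all
$y\in\Lat$.

\subsection{Paramagnetic Conductivity}

The current through $b$ is $I_{b}:=-2\,\mathrm{Im}K_{b}$. With
$\I_{k}:=\sum_{x\in\Lambda_{l}}I_{(x,k)}$, the paramagnetic conductivity of
the box $\Lambda_{l}$ is the real matrix
\begin{equation}
\{\Xl(t)\}_{k,q}:=\frac{1}{|\Lambda_{l}|}\int_{0}^{t}
\varrho\left(i[\I_{k},\tau_{s}(\I_{q})]\right)\dd s\ .  \label{Xi}
\end{equation}
Since $\varrho$ is $\tau$--invariant,
\begin{equation}
\Xl(-t)=\Xl(t)^{\mathrm{t}}\ .  \label{transpose}
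\end{equation}
Define the local response by
\begin{equation*}
R_{b,\tilde{b}}(t):=i[I_{b},\tau_{t}(I_{\tilde{b}})]\ ,\qquad
\{c_{z}^{(\omega)}(t)\}_{k,q}:=\varrho\left(R_{(0,k),(z,q)}(t)\right)\ .
\end{equation*}
The matrix $c_{z}^{(\omega)}(t)$ is $C^{1}$ in $t$. It is measurable in
$\omega$, being the limit of its versions with $\tau^{(L)}$ in place of
$\tau$. Since
$\chi_{y}\circ\tau_{t}^{(\chi_{y}\omega)}=\tau_{t}^{(\omega)}\circ\chi_{y}$,
and since states and currents are covariant too,
\begin{equation}
\partial_{t}\Xl(t)=\frac{1}{|\Lambda_{l}|}\sum_{x,y\in\Lambda_{l}}
c_{x-y}^{(\chi_{y}\omega)}(t)\ .  \label{cov}
\end{equation}

\begin{lemma}[Decay of the local response]
\label{local}\mbox{}\newline
For $b=(y,k)$, $\tilde{b}=(x,q)$ and $t$ in a bounded interval,
\begin{equation*}
\Vert R_{b,\tilde{b}}(t)\Vert\leq D\,\F(x-y)\ ,\qquad
\Vert R_{b,\tilde{b}}(t)-R_{b,\tilde{b}}(0)\Vert\leq D\,|t|\,\F(x-y)\ .
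\end{equation*}
In particular, $\Vert c_{z}(t)\Vert+\Vert c_{z}^{\prime}(0)\Vert\leq D\,\F(z)$.
\end{lemma}

\begin{proof}
If the bonds are disjoint, then $R_{b,\tilde{b}}(0)=0$ and both bounds follow
from (\ref{LRb}) and (\ref{shift}). Otherwise $\F(x-y)\geq\F(2)>0$, and it
suffices to note that $\Vert I_{b}\Vert\leq D$ and
$\Vert\tau_{t}(I_{\tilde{b}})-I_{\tilde{b}}\Vert\leq
|t|\,\Vert\delta(I_{\tilde{b}})\Vert\leq D|t|$.
\end{proof}

\section{AC--Conductivity Measure From a Sum Rule\label{sec:main}}

The next statement contains \cite[Theorem 5.2]{BP2}.

\begin{satz}[L\'{e}vy--Khintchine representation]
\label{main}\mbox{}\newline
Assume (\ref{F}), that $\Psi^{\mathrm{IP}}$ is translation invariant with
$\Vert\Psi^{\mathrm{IP}}\Vert_{\mathcal{W}}<\infty$, and that
$\omega\mapsto\varrho^{(\omega)}$ is a random invariant state with passive
values. Then
\begin{equation*}
\Xp(t):=\lim_{l\rightarrow\infty}\E\big[\Xl(t)\big]
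\end{equation*}
exists, uniformly on compacta, and is of class $C^{2}$. There is a unique
finite and symmetric $\mathcal{B}_{+}(\R^{d})$--valued measure $\mu$ on $\R$
such that (\ref{LK}) holds.
\end{satz}

\begin{proof}
\emph{Step 1: The first derivative converges.} By (\ref{cov}) and the shift
invariance of $\E$,
\begin{equation}
\partial_{t}\E\big[\Xl(t)\big]=\sum_{z\in\Lat}\xi_{l}(z)\,\E[c_{z}(t)]\ ,\qquad
\xi_{l}(z):=\frac{|\Lambda_{l}\cap(\Lambda_{l}-z)|}{|\Lambda_{l}|}\ .
\label{fejer}
\end{equation}
Here $0\leq\xi_{l}(z)\leq1$ and $\xi_{l}(z)\rightarrow1$. By Lemma
\ref{local}, (\ref{fejer}) converges uniformly on compacta as
$l\rightarrow\infty$. As $\Xl(0)=0$, the limit $\Xp$ exists, is $C^{1}$, and
\begin{equation}
\Xp^{\prime}(t)=\lim_{l\rightarrow\infty}\partial_{t}\E\big[\Xl(t)\big]
=\sum_{z\in\Lat}\E[c_{z}(t)]\ .  \label{first}
\end{equation}

\emph{Step 2: Each box gives a positive measure of bounded mass.} The function
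$G_{l}(t):=-\partial_{t}^{2}\E[\Xl(t)]$ is continuous. By (\ref{Xi}) and Lemma
\ref{form}, it is a Gram kernel:
\begin{equation}
\{G_{l}(t-s)\}_{k,q}=|\Lambda_{l}|^{-1}\,
\E\big[\q\big(\tau_{s}(\I_{k}),\tau_{t}(\I_{q})\big)\big]\ .  \label{gram}
\end{equation}
Take $w\in\mathbb{C}^{d}$ and finitely many $\zeta_{n}\in\mathbb{C}$,
$t_{n}\in\R$. Write
$\sum_{n,q}\zeta_{n}w_{q}\tau_{t_{n}}(\I_{q})=B_{1}+iB_{2}$ with $B_{1},B_{2}$
self--adjoint. Then
\begin{equation*}
\sum_{m,n}\overline{\zeta_{m}}\zeta_{n}\langle w,G_{l}(t_{n}-t_{m})w\rangle
=|\Lambda_{l}|^{-1}\,\E\big[\q(B_{1},B_{1})+\q(B_{2},B_{2})\big]\geq0\ .
\end{equation*}
By Bochner's theorem \cite[Theorem IX.9]{RS}, $\langle w,G_{l}(\cdot)w\rangle$
is the Fourier transform of a finite positive measure. Polarization and the
injectivity of the Fourier transform give a measure $M_{l}$, with values in
the positive complex matrices, such that
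$G_{l}(t)=\int\ee^{it\nu}M_{l}(\dd\nu)$. By (\ref{fejer}), its mass obeys the
sum rule
\begin{equation*}
M_{l}(\R)=G_{l}(0)=-\sum_{z\in\Lat}\xi_{l}(z)\,\E[c_{z}^{\prime}(0)]\ .
\end{equation*}
Hence $\mathrm{tr}\,M_{l}(\R)\leq D$, by Lemma \ref{local}. By positivity,
this also bounds the total variation of every entry of $M_{l}$.

\emph{Step 3: Passage to the limit.} By the Helly (or Banach--Alaoglu)
theorem, $M_{l}$ converges vaguely along some sequence $l\rightarrow\infty$ to
a finite measure $M$ with positive values. Vaguely means against all
continuous functions vanishing at infinity. One such function is
$\kappa_{t}(\nu):=\int_{0}^{t}\ee^{is\nu}\dd s$, because
$|\kappa_{t}(\nu)|\leq2/|\nu|$. Along this sequence, (\ref{first}) and
Fubini's theorem give
\begin{equation*}
\Xp^{\prime}(0)-\Xp^{\prime}(t)=\lim\int_{0}^{t}G_{l}(s)\,\dd s
=\lim\int_{\R}\kappa_{t}\,\dd M_{l}
=\int_{0}^{t}\dd s\int_{\R}\ee^{is\nu}M(\dd\nu)\ .
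\end{equation*}
The inner integral is continuous in $s$. So $\Xp$ is $C^{2}$ and
\begin{equation}
\Xp^{\prime\prime}(t)=-\int_{\R}\ee^{it\nu}M(\dd\nu)\ .  \label{second}
\end{equation}

Since $\Xp$ is real, $M(-S)=\overline{M(S)}$ for Borel sets $S$. Therefore
$\mu(S):=(M(S)+M(-S))/2$ is a finite, symmetric,
$\mathcal{B}_{+}(\R^{d})$--valued measure. By (\ref{transpose}), $[\Xp]_{+}$
is the even part of the function $\Xp$. It thus vanishes at $t=0$ together
with its derivative, and
\begin{equation}
\partial_{t}^{2}[\Xp(t)]_{+}=-\int_{\R}\cos(t\nu)\,\mu(\dd\nu)\ .  \label{cos}
\end{equation}
Integrating twice gives (\ref{LK}). Conversely, (\ref{LK}) with a finite
measure implies (\ref{cos}), and (\ref{cos}) determines a symmetric measure.
This proves uniqueness.
\end{proof}

\begin{bemerkung}[Macroscopic sum rule]
\mbox{}\newline
The proof did not have to exclude a loss of mass at infinite frequency. In
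fact none occurs. By the second bound of Lemma \ref{local}, the series
(\ref{first}) may be differentiated term by term at $t=0$, so
\begin{equation}
\mu(\R)=M(\R)=-\sum_{z\in\Lat}\E[c_{z}^{\prime}(0)]\ .  \label{sumrule}
\end{equation}
\end{bemerkung}

\section{Self--Averaging and the Laws of Ohm and Joule\label{sec:laws}}

The proof of the main theorem is complete. We now show that the companion
results of \cite{BP2} do not need time--dependent multi--commutator bounds of
tree--decay type either. From here on ergodicity is used, and $\tilde{\Omega}$
is the set of full measure given by Lemma \ref{ergodic}.

\subsection{From Microscopic to Macroscopic Coefficients}

Let $P_{b}:=-2\,\mathrm{Re}K_{b}$. The thermal current
$j_{\mathrm{th}}\in\R^{d}$ and the diagonal diamagnetic conductivity $\Xd$ are
defined by
\begin{equation*}
\{j_{\mathrm{th}}\}_{k}:=\E[\varrho(I_{(0,k)})]\ ,\qquad
\{\Xd\}_{k,k}:=\E[\varrho(P_{(0,k)})]\ .
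\end{equation*}
Step 2 above works equally well without the expectation. It gives measures
$M_{l}^{(\omega)}$ of bounded mass with Fourier transform
$-\partial_{t}^{2}\Xl$. Their symmetrizations $\mu_{l}^{(\omega)}$ represent
$[\Xl]_{+}$ as in (\ref{LK}).

\begin{satz}[Self--averaging]
\label{self}\mbox{}\newline
Let $\omega\in\tilde{\Omega}$. As $l\rightarrow\infty$:\newline
\emph{(i)} $\Xl\rightarrow\Xp$ uniformly on compacta. The averages of
$\varrho(I_{(x,k)})$ and $\varrho(P_{(x,k)})$ over $x\in\Lambda_{l}$ tend to
$\{j_{\mathrm{th}}\}_{k}$ and $\{\Xd\}_{k,k}$.\newline
\emph{(ii)} $\int f\,\dd\mu_{l}^{(\omega)}\rightarrow\int f\,\dd\mu$ for every
bounded continuous $f$ on $\R$. In particular, the family
$\{\mu_{l}^{(\omega)}\}_{l}$ is tight.
\end{satz}

\begin{proof}
Apply Lemma \ref{ergodic} with $u=v=\mathbf{1}_{[-1,1]^{d}}$. This gives the
two averages. By (\ref{cov}) and (\ref{first}) it also gives
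$\partial_{t}\Xl(t)\rightarrow\Xp^{\prime}(t)$ for all $t$, boundedly on
compacta. Hence (i) holds.

As in Step 3, every vague limit point of $M_{l}^{(\omega)}$ now satisfies
(\ref{second}) and so equals $M$. By Lemma \ref{ergodic} and (\ref{sumrule}),
the masses converge to $M(\R)$. For positive measures, vague convergence and
convergence of the masses imply convergence against bounded continuous
functions. Apply this to $\langle w,M_{l}^{(\omega)}w\rangle$, polarize and
symmetrize. The family is a sequence, since only the integer part of $l$
matters, so it is tight.
\end{proof}

Assertion (i) gives \cite[Theorem 4.1]{BP2}. The microscopic measures
$\mu_{\mathrm{p},l}^{(\omega)}$ of \cite{BP2} are positive, symmetric and
satisfy
$[\Xl(t)]_{+}=\int(\cos(t\nu)-1)\mu_{\mathrm{p},l}^{(\omega)}(\dd\nu)$. By
Fatou's lemma at $t\rightarrow0$, the measure
$\nu^{2}\mu_{\mathrm{p},l}^{(\omega)}$ is finite. By uniqueness it equals
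$\mu_{l}^{(\omega)}$. So (ii) implies \cite[Theorem 5.6 (i)--(ii)]{BP2}, with
no additional decay assumption.

That theorem also asserts $\Xp\in C^{3}$ under the polynomial decay condition
of \cite{BP2} with exponent $\varsigma>3d$. The case $m=0$ of that condition
implies $\sum_{x}|x|^{\varsigma}\F(x)<\infty$. The next sum rule therefore
gives a stronger conclusion from a weaker hypothesis.

\begin{satz}[High frequencies]
\label{high}\mbox{}\newline
If $\sum_{x\in\Lat}|x|^{2d}\F(x)<\infty$, then
$\int\nu^{2}\,\mathrm{tr}\,\mu(\dd\nu)<\infty$ and $\Xp$ is of class $C^{4}$.
\end{satz}

\begin{proof}
By Lemma \ref{static},
$B:=\tau_{t}(\I_{k})-\I_{k}=\int_{0}^{t}\tau_{s}(\delta(\I_{k}))\dd s$ in the
graph norm of $\delta$. The Cauchy--Schwarz inequality for $\q$ and the same
lemma give $\q(B,B)\leq Dt^{2}|\Lambda_{l}|$. By (\ref{gram}),
\begin{equation*}
2\int_{\R}(1-\cos(t\nu))\{M_{l}(\dd\nu)\}_{k,k}
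=|\Lambda_{l}|^{-1}\,\E[\q(B,B)]\leq Dt^{2}\ .
\end{equation*}
Fatou's lemma yields $\int\nu^{2}\,\mathrm{tr}\,M_{l}(\dd\nu)\leq D$. This
bound passes to the vague limit $M$, and we conclude with (\ref{second}).
\end{proof}

\subsection{Macroscopic Ohm's Law}

Let $\mathcal{R}$ be the set of bounded, compactly supported, almost
everywhere continuous real functions on $\R^{d}$. These are the Riemann
integrable ones. By dominated convergence, every $u\in\mathcal{R}$ satisfies
\begin{equation}
\lim_{l\rightarrow\infty}l^{-d}\sum_{x\in\Lat}\ \sup_{z\in\R^{d},\,|z|\leq r}
\big|u((x+z)/l)-u(x/l)\big|=0\ ,\qquad r>0\ .  \label{osc}
\end{equation}

The vector potential $\A$ is either in
$C_{0}^{\infty}(\R\times\R^{d};\R^{d})$ or of the form
$\mathcal{A}(t)\mathbf{1}_{[-1,1]^{d}}(x)$ with
$\mathcal{A}\in C_{0}^{\infty}(\R;\R^{d})$. It vanishes for $t\leq t_{0}$, and
$E:=-\partial_{t}\A$ is the electric field. For $|\eta|\leq1$, minimal
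coupling to $\eta\A(t,x/l)$ multiplies $K_{b}$ by $\ee^{-i\eta\alpha_{b}(t)}$,
where
\begin{equation*}
\alpha_{(x,k)}(t):=\int_{0}^{1}\A_{k}\big(t,(x+re_{k})/l\big)\,\dd r\ .
\end{equation*}
The resulting changes of the energy and of the current are
\begin{align}
W_{t}&:=\sum_{b}\big\{(1-\cos(\eta\alpha_{b}(t)))P_{b}
-\sin(\eta\alpha_{b}(t))I_{b}\big\}\ ,  \label{W}\\
I_{b}^{\mathrm{d}}(t)&:=(\cos(\eta\alpha_{b}(t))-1)I_{b}
-\sin(\eta\alpha_{b}(t))P_{b}\ .  \notag
\end{align}
The sum has at most $Dl^{d}$ non--zero terms, so $W_{t}$ is a bounded
perturbation. The state $\rho_{t}$ at time $t\geq t_{0}$ is given by the Dyson
series \cite[Section 5.4]{BR} and satisfies
\begin{equation}
\partial_{t}\rho_{t}(B)=\rho_{t}\big(\delta(B)+i[W_{t},B]\big)\ ,\qquad
\rho_{t_{0}}=\varrho\ ,\qquad B\in\Dom(\delta)\ .  \label{evol}
\end{equation}
Define
\begin{equation*}
J_{\mathrm{p}}(t,x):=\int_{t_{0}}^{t}\Xp(t-s)^{\mathrm{t}}E(s,x)\,\dd s\ ,\qquad
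J_{\mathrm{d}}(t,x):=\Xd\int_{t_{0}}^{t}E(s,x)\,\dd s\ .
\end{equation*}

\begin{satz}[Ohm's law]
\label{ohm}\mbox{}\newline
Let $\omega\in\tilde{\Omega}$, $v\in\mathcal{R}$, $q\in\{1,\ldots,d\}$ and
$t\geq t_{0}$. As $(\eta,l^{-1})\rightarrow(0,0)$,
\begin{align*}
\frac{1}{\eta l^{d}}\sum_{x\in\Lat}v(x/l)\,(\rho_{t}-\varrho)(I_{(x,q)})
&\rightarrow\int_{\R^{d}}v(x)\{J_{\mathrm{p}}(t,x)\}_{q}\,\dd x\ ,\\
\frac{1}{\eta l^{d}}\sum_{x\in\Lat}v(x/l)\,\rho_{t}(I_{(x,q)}^{\mathrm{d}}(t))
&\rightarrow\int_{\R^{d}}v(x)\{J_{\mathrm{d}}(t,x)\}_{q}\,\dd x\ .
\end{align*}
One may also take first $\eta\rightarrow0$ and then $l\rightarrow\infty$.
\end{satz}

\begin{proof}
Insert Lemma \ref{kubo} (ii) into the first sum. Up to an error that vanishes
with $\eta$ uniformly in $l$, the result does not depend on $\eta$. By
(\ref{osc}) and Lemma \ref{local}, we may replace $\alpha_{(y,k)}(s)$ with
$\A_{k}(s,y/l)$ as $l\rightarrow\infty$. Lemma \ref{ergodic} (ii),
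(\ref{first}) and dominated convergence in $s$ then give the limit
\begin{equation*}
-\sum_{k=1}^{d}\int_{t_{0}}^{t}\dd s\,\{\Xp^{\prime}(t-s)\}_{k,q}
\int_{\R^{d}}\A_{k}(s,x)v(x)\,\dd x\ .
\end{equation*}
Integrate by parts in $s$. There is no boundary term, since $\Xp(0)=0$ and
$\A(t_{0},\cdot)=0$. For the second sum, Lemma \ref{kubo} (i) gives
\begin{equation*}
\rho_{t}(I_{b}^{\mathrm{d}}(t))=-\eta\alpha_{b}(t)\varrho(P_{b})
+\mathcal{O}(\eta^{2})\ ,
\end{equation*}
and we apply (\ref{osc}) and Lemma \ref{ergodic} (i).
\end{proof}

\subsection{Macroscopic Joule's Law}

The heat production and the potential, diamagnetic and paramagnetic energy
increments of \cite[Section 5.1]{BP2} are
\begin{align*}
\mathbf{S}(t)&:=\lim_{L\rightarrow\infty}(\rho_{t}-\varrho)(H_{L})\ ,&
\mathbf{P}(t)&:=\rho_{t}(W_{t})\ ,\\
\mathfrak{I}_{\mathrm{d}}(t)&:=\varrho(W_{t})\ ,&
\mathfrak{I}_{\mathrm{p}}(t)&:=\mathbf{S}(t)+\mathbf{P}(t)
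-\mathfrak{I}_{\mathrm{d}}(t)\ .
\end{align*}
We write $(\cdot,\cdot)$ for the scalar product of $L^{2}(\R^{d};\R^{d})$.

\begin{satz}[Joule's law]
\label{joule}\mbox{}\newline
Let $\omega\in\tilde{\Omega}$ and $t\geq t_{0}$. As
$(\eta,l^{-1})\rightarrow(0,0)$,
\begin{align}
\frac{\mathfrak{I}_{\mathrm{p}}(t)}{\eta^{2}l^{d}}
&\rightarrow\int_{t_{0}}^{t}(E(s),J_{\mathrm{p}}(s))\,\dd s\ ,\tag{p}\\
\frac{\mathbf{P}(t)-\mathfrak{I}_{\mathrm{d}}(t)}{\eta^{2}l^{d}}
&\rightarrow\int_{t_{0}}^{t}(E(s),J_{\mathrm{p}}(t))\,\dd s\ ,\tag{P}\\
\frac{\mathbf{S}(t)}{\eta^{2}l^{d}}
&\rightarrow\int_{t_{0}}^{t}(E(s),J_{\mathrm{p}}(s)-J_{\mathrm{p}}(t))\,\dd s\ .
\tag{Q}
\end{align}
Moreover,
\begin{equation}
\lim_{l\rightarrow\infty}\frac{\mathfrak{I}_{\mathrm{d}}(t)}{l^{d}}
=-\eta\int\langle\A(t,x),j_{\mathrm{th}}\rangle\dd x
+\eta^{2}\!\int_{t_{0}}^{t}(E(s),J_{\mathrm{d}}(s))\dd s+\mathcal{O}(\eta^{3}).
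\tag{d}
\end{equation}
\end{satz}

\begin{proof}
By Lemma \ref{balance} and the definitions,
\begin{equation*}
\mathfrak{I}_{\mathrm{p}}(t)=\int_{t_{0}}^{t}(\rho_{s}-\varrho)(W_{s}^{\prime})\,\dd s\ ,
\qquad\mathbf{P}(t)-\mathfrak{I}_{\mathrm{d}}(t)=(\rho_{t}-\varrho)(W_{t})\ .
\end{equation*}
By (\ref{W}) and Lemma \ref{kubo} (i),
\begin{equation*}
(\rho_{s}-\varrho)(W_{s})=-\eta\sum_{b}\alpha_{b}(s)\,(\rho_{s}-\varrho)(I_{b})
+\mathcal{O}(\eta^{3}l^{d})\ ,
\end{equation*}
and the same holds with $W_{s}^{\prime}$ and $\alpha_{b}^{\prime}$ in place of
$W_{s}$ and $\alpha_{b}$. Both quantities are bounded by $D\eta^{2}l^{d}$. Now
use (\ref{osc}) and Theorem \ref{ohm}, and sum over $q$. The choice
$v=-\A_{q}(t,\cdot)$ gives (P). The choice $v=E_{q}(s,\cdot)$ and dominated
convergence give (p). Their difference is (Q).

Finally, by (\ref{osc}) and Lemma \ref{ergodic} (i), $l^{-d}\varrho(W_{t})$
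tends to
\begin{equation*}
\sum_{k=1}^{d}\int_{\R^{d}}\Big\{\big(1-\cos(\eta\A_{k}(t,x))\big)\{\Xd\}_{k,k}
-\sin(\eta\A_{k}(t,x))\{j_{\mathrm{th}}\}_{k}\Big\}\dd x\ .
\end{equation*}
Expand in $\eta$ and use
$\frac{1}{2}(\A(t),\Xd\A(t))=\int_{t_{0}}^{t}(E(s),J_{\mathrm{d}}(s))\dd s$ to
get (d).
\end{proof}

This identifies the measure with the spectrum of heat production. Let
$\hat{\A}(\nu,x):=\int\ee^{is\nu}\A(s,x)\dd s$. Once the field is switched
off, (\ref{transpose}), (\ref{second}) and two integrations by parts turn the
limit in (Q) into
\begin{equation*}
\frac{1}{2}\int_{\R^{d}}\dd x\int_{\R}
\langle\hat{\A}(\nu,x),M(\dd\nu)\hat{\A}(\nu,x)\rangle\ .
\end{equation*}
If $\A$ has a fixed direction, $M$ can be replaced with $\mu$ here.

\begin{bemerkung}[Comparison of the statements]
\mbox{}\newline
Theorems \ref{ohm} and \ref{joule} correspond to
\cite[Theorems 4.2 and 5.1]{BP2}, with the following adjustments. None of them
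affects Theorem \ref{main}.

\emph{(a)} The first index in (\ref{Xi}) is that of the field. Reading it as a
row index produces the transpose in $J_{\mathrm{p}}$. Energies are divided by
$l^{d}$, as in \cite[Theorem 7.9]{BP2}.

\emph{(b)} Our $P_{b}$ and the phase in $I_{b}^{\mathrm{d}}$ have signs
opposite to those printed in \cite{BP2}. The two changes cancel in Ohm's law.
In \emph{(d)}, the sign used here is the one dictated by the coupling
(\ref{W}).

\emph{(c)} The term linear in $\eta$ in \emph{(d)} is absent from \cite{BP2}.
It must vanish, or be subtracted, for the diamagnetic and potential energy
densities to be finite.

\emph{(d)} We do not claim that $l^{-d}\mathbf{P}(t)$ converges at fixed
$\eta\neq0$. Theorem \ref{joule} determines its upper and lower limits up to
$o(\eta^{2})$.
\end{bemerkung}

\section{Technical Proofs for Section \ref{sec:laws}\label{sec:tech}}

\subsection{Study of Space Averages}

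\begin{lemma}[Weighted ergodic averages]
\label{ergodic}\mbox{}\newline
There is a measurable set $\tilde{\Omega}$ of full measure such that, for all
$\omega\in\tilde{\Omega}$, $u,v\in\mathcal{R}$ and $t\in\R$:\newline
\emph{(i)} If $f$ is one of the random variables $\varrho(I_{(0,k)})$,
$\varrho(P_{(0,k)})$, $c_{z}(t)$, $c_{z}^{\prime}(0)$, then
\begin{equation*}
\lim_{l\rightarrow\infty}l^{-d}\sum_{y\in\Lat}u(y/l)f(\chi_{y}\omega)
=\E[f]\int_{\R^{d}}u\ .
\end{equation*}
\emph{(ii)} If $f_{z}=c_{z}(t)$ for all $z$, or $f_{z}=c_{z}^{\prime}(0)$ for
all $z$, then
\begin{equation*}
\lim_{l\rightarrow\infty}l^{-d}\sum_{x,y\in\Lat}u(y/l)v(x/l)
f_{x-y}(\chi_{y}\omega)=\sum_{z\in\Lat}\E[f_{z}]\int_{\R^{d}}uv\ .
\end{equation*}
\end{lemma}

\begin{proof}
Let $f$ be bounded and measurable. By the Dunford--Zygmund ergodic theorem
\cite[Section 6.1]{Kr}, the averages of $f(\chi_{y}\omega)$ over
$y\in\prod_{j}[0,n_{j})$ tend almost surely to $\E[f]$ as
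$\min_{j}n_{j}\rightarrow\infty$. The same holds in the other orthants. By
inclusion and exclusion, (i) holds on one set of full measure for the
indicators of all rectangular boxes, and so for step functions. It extends to
$u\in\mathcal{R}$, because $f$ is bounded and $u$ lies between two step
functions with arbitrarily close integrals.

Let $\tilde{\Omega}$ be the intersection of these sets over the countably many
$f$ of the list with $t\in\mathbb{Q}$. Since
$\Vert c_{z}^{\prime}(t)\Vert\leq D$, (i) follows for all real $t$.

For (ii), put $x=y+z$ and fix $z$. By (\ref{osc}) we may replace $v((y+z)/l)$
with $v(y/l)$, and then (i) applies to $uv$. The term with index $z$ is at
most a constant times $\F(z)$, uniformly in $l$, by Lemma \ref{local}. So the
limit commutes with the sum over $z$.
\end{proof}

\subsection{Study of the Driven State}

Differentiating $s\mapsto\rho_{s}(\tau_{t-s}(B))$ with (\ref{evol}) gives
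Duhamel's formula
\begin{equation}
(\rho_{t}-\varrho)(B)=\int_{t_{0}}^{t}
\rho_{s}\big(i[W_{s},\tau_{t-s}(B)]\big)\dd s\ ,\qquad B\in\Dom(\delta)\ .
\label{duhamel}
\end{equation}
Linear response only requires a remainder $o(\eta)$, and this follows from
(\ref{LRb}).

\begin{lemma}[Uniform linear response]
\label{kubo}\mbox{}\newline
Uniformly in $\omega$, $l$, the bond $\tilde{b}$ and $t\geq t_{0}$ in a
bounded interval:\newline
\emph{(i)} $|(\rho_{t}-\varrho)(I_{\tilde{b}})|
+|(\rho_{t}-\varrho)(P_{\tilde{b}})|\leq D|\eta|$.\newline
\emph{(ii)} As $\eta\rightarrow0$,
\begin{equation*}
(\rho_{t}-\varrho)(I_{\tilde{b}})=-\eta\sum_{b}\int_{t_{0}}^{t}\alpha_{b}(s)\,
\varrho\big(R_{b,\tilde{b}}(t-s)\big)\dd s+o(\eta)\ .
\end{equation*}
\end{lemma}

\begin{proof}
The first bound of Lemma \ref{local} remains true, with the same proof, if one
or both currents are replaced by $P_{b}$, $P_{\tilde{b}}$. Summing over the
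terms of (\ref{W}) gives, for bounded $r$,
\begin{equation}
\Vert[W_{s},\tau_{r}(B)]\Vert\leq D|\eta|  \label{small}
\end{equation}
whenever $B=I_{\tilde{b}}$ or $B=P_{\tilde{b}}$. With (\ref{duhamel}), this
proves (i).

By the Leibniz rule, (\ref{small}) also holds for $B=R_{b,\tilde{b}}(t-s)$,
uniformly in both bonds. Hence (\ref{duhamel}) and Lemma \ref{local} give, for
$b=(y,k)$ and $\tilde{b}=(x,q)$,
\begin{equation*}
\big|(\rho_{s}-\varrho)\big(R_{b,\tilde{b}}(t-s)\big)\big|
\leq D\min\{|\eta|,\F(x-y)\}\ .
\end{equation*}
Now take $B=I_{\tilde{b}}$ in (\ref{duhamel}). Replacing $W_{s}$ with
$-\eta\sum_{b}\alpha_{b}(s)I_{b}$ costs at most $D\eta^{2}$. Replacing next
$\rho_{s}$ with $\varrho$ costs at most
$D|\eta|\sum_{z}\min\{|\eta|,\F(z)\}$. This is $o(\eta)$ because $\F$ is
summable.
\end{proof}

The following identity is the 1st law of \cite[Theorem 3.2]{BP1}, here without
polynomial decay.

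\begin{lemma}[Energy balance]
\label{balance}\mbox{}\newline
The limit $\mathbf{S}(t)$ exists and
$\mathbf{S}(t)+\mathbf{P}(t)=\int_{t_{0}}^{t}\rho_{s}(W_{s}^{\prime})\dd s$.
\end{lemma}

\begin{proof}
Here $l$ is fixed and $D$ may depend on it. All $W_{s}$ lie in one algebra
$\mathcal{U}_{Y}$. For bounded $r$,
\begin{equation*}
\Vert[\Phi_{X},\tau_{r}(W_{s})]\Vert\leq
D\,\Vert\Phi_{X}\Vert\sum_{x\in X}\F(x)\ .
\end{equation*}
This is trivial if $X$ meets $Y$, and follows from (\ref{LRb}) and
(\ref{shift}) otherwise. The same bound holds for $\tau_{r}^{(L)}$ when
$X,Y\subset\Lambda_{L}$. The right side is summable over $X$. By dominated
convergence, $i[H_{L},\tau_{r}(W_{s})]$ and
\begin{equation*}
i[H_{L},\tau_{r}^{(L)}(W_{s})]=\tau_{r}^{(L)}(i[H_{L},W_{s}])
\end{equation*}
are uniformly bounded and have the same limit as $L\rightarrow\infty$. The
last expression shows that this limit is $\tau_{r}(\delta(W_{s}))$. Taking
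$r=s-t$, we get $i[W_{s},\tau_{t-s}(H_{L})]\rightarrow-\delta(W_{s})$. So
(\ref{duhamel}) with $B=H_{L}$ gives
$\mathbf{S}(t)=-\int_{t_{0}}^{t}\rho_{s}(\delta(W_{s}))\dd s$. By
(\ref{evol}), $\mathbf{P}^{\prime}(s)=\rho_{s}(\delta(W_{s})+W_{s}^{\prime})$.
Since $\mathbf{P}(t_{0})=0$, the claim follows.
\end{proof}

\subsection{Study of the Second Sum Rule}

The last lemma concerns commutators at equal times. Estimates like
(\ref{bracket}) below are standard, see for instance \cite[Section 4]{BDF}.

\begin{lemma}[Equal--time bound]
\label{static}\mbox{}\newline
If $\sum_{x\in\Lat}|x|^{2d}\F(x)<\infty$, then $\delta(\I_{k})\in\Dom(\delta)$
and $\q(\delta(\I_{k}),\delta(\I_{k}))\leq D|\Lambda_{l}|$.
\end{lemma}

\begin{proof}
For interactions $\Theta,\Gamma$ and $p\geq0$, put
\begin{equation*}
N_{p}(\Theta):=\sup_{x\in\Lat}\sum_{X\ni x}|X|^{p}\Vert\Theta_{X}\Vert\ ,\qquad
(\Theta\diamond\Gamma)_{Z}:=\sum_{X\cup Y=Z,\ X\cap Y\neq\emptyset}
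i[\Theta_{X},\Gamma_{Y}]\ .
\end{equation*}
Overlapping sets satisfy $|X\cup Y|\leq|X||Y|$. Distinguishing the cases
$x\in X$ and $x\in Y$, and summing over a common point of $X$ and $Y$, we get
\begin{equation}
N_{p}(\Theta\diamond\Gamma)\leq4N_{p+1}(\Theta)N_{p+1}(\Gamma)\ .
\label{bracket}
\end{equation}
Count the triples in $X^{3}$ by a point farthest from $x$. This gives
$|X|^{3}\leq3\sum_{y\in X}(2|y-x|+1)^{2d}$, and so
\begin{equation*}
N_{3}(\Phi)\leq3\Vert\Phi\Vert_{\mathcal{W}}\sum_{z\in\Lat}(2|z|+1)^{2d}\F(z)
\leq D\ .
\end{equation*}

Let $\Theta^{0}$ be the interaction formed by the terms of $\I_{k}$, and set
\begin{equation*}
\Theta^{1}:=\Phi\diamond\Theta^{0}\ ,\qquad
\Theta^{2}:=\Phi\diamond\Theta^{1}\ ,\qquad
\Theta^{3}:=\Theta^{1}\diamond\Theta^{2}\ .
\end{equation*}
By (\ref{bracket}), $N_{3-j}(\Theta^{j})\leq D$ for $j=0,\ldots,3$. Every set
$Z$ with $\Theta_{Z}^{j}\neq0$ meets $\Lambda_{l}$, so
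$\sum_{Z}\Vert\Theta_{Z}^{j}\Vert\leq D|\Lambda_{l}|$. Even elements with
disjoint supports commute, and $\delta$ is closed. Hence
$\delta(\I_{k})=\sum_{Z}\Theta_{Z}^{1}$ lies in $\Dom(\delta)$, we have
$\delta^{2}(\I_{k})=\sum_{Z}\Theta_{Z}^{2}$, and
$i[\delta(\I_{k}),\delta^{2}(\I_{k})]=\sum_{Z}\Theta_{Z}^{3}$ has norm at most
$D|\Lambda_{l}|$.
\end{proof}

\end{document}
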